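\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dvol}{d\mathrm{vol}}

\begin{document}

\title{On Shrinking Gradient Ricci Solitons With Asymptotically Harmonic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai showed that a complete non-compact shrinking gradient Ricci soliton with bounded nonnegative sectional curvature is rigid if $\nabla\ric$ decays exponentially. We remove the sign condition on the curvature. It suffices that $\dv\Rm$ decay along one end at a polynomial rate determined by the dimension and the curvature bound. If $\nabla\ric$ decays pointwise faster than every power, no curvature assumption is needed at all. For incomplete ends, no finite rate suffices.
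\end{abstract}

\section{Introduction}

A shrinking gradient Ricci soliton, or shrinker, is a connected Riemannian manifold $(M^n,g)$, $n\ge2$, with a smooth function $f$ which after normalization satisfies
\begin{equation}\label{soliton}
\ric+\hess f=\tfrac12 g,\qquad R+|\nabla f|^2=f .
\end{equation}
Here $R$ is the scalar curvature. A complete shrinker is called \emph{rigid} if it is isometric to a flat vector bundle $N\times_\Gamma\mathbb R^m$, where $N$ is a compact Einstein manifold or a point.

Shrinkers model the singularities of the Ricci flow. In dimensions $2$ and $3$ all complete shrinkers are rigid, by work of Hamilton, Ivey, Perelman, Ni--Wallach and Cao--Chen--Zhu; see \cite{CCZ}. This fails from dimension $4$ on. The shrinkers of Feldman, Ilmanen and Knopf \cite{FIK} are asymptotically conical, and that of Bamler, Cifarelli, Conlon and Deruelle \cite{BCCD} is not rigid although $S^2\times\mathbb R^2$ occurs as its limit at infinity. Petersen and Wylie \cite{PW1} characterized rigid shrinkers by constant scalar curvature and vanishing radial curvature. By \cite{FG,MS}, a harmonic Weyl tensor also forces rigidity.

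Rigidity can sometimes be detected at infinity. Cai \cite{Cai} proved that a complete non-compact shrinker with bounded nonnegative sectional curvature is rigid if $\int_Me^{\delta f}|\nabla\ric|<\infty$ for some $\delta>0$, and remarked that a polynomial weight of high degree would do. Munteanu and Wang \cite{MW} then showed that every complete shrinker with nonnegative sectional curvature is covered by the product of a compact shrinker and a Euclidean space. The same splitting is now known under nonnegative second intermediate Ricci curvature, by Li--Ni and Wu--Wu (see \cite{SX}), and for K\"ahler shrinkers with $\ric\ge0$, by Xu and Zhang \cite{XZ}. Without a sign condition, the closest result is due to Kotschwar and Wang \cite{KW}: a shrinker whose metric agrees to infinite order with a \emph{round} cylinder along an end is isometric to the cylinder on that end. They expected that the rate could be weakened for complete shrinkers, and that it might be necessary for incomplete ones. (The rigidity theorems for cylinders in \cite{CM,FL} assume instead closeness on a large ball about a minimum of $f$.)

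Our first result shows that Cai's theorem holds with no sign condition. By an end of $M$ we mean an unbounded component of the complement of a compact set.

\begin{thm}\label{main}
For every $n$ and $\Lambda$ there is a number $k=k(n,\Lambda)$ with the following property. Let $(M^n,g,f)$ be a complete non-compact shrinker with $|\Rm|\le\Lambda$. If
\[
\int_E f^{k}\,|\dv\Rm|\,\dvol_g<\infty
\]
for one end $E$ of $M$, then $(M,g)$ is rigid.
\end{thm}

Since $|\dv\Rm|\le2|\nabla\ric|$, this contains Theorem 1.1 of \cite{Cai}. The integral is finite whenever the metric on $E$ differs in $C^3$ from that of an Einstein cylinder $N\times\mathbb R^m$ by $O(r^{-j})$ with $j>2k+m$, where $r$ is the Euclidean radius. Thus, for complete shrinkers of bounded curvature, the infinite order in \cite{KW} can be replaced by a finite one, and the sphere by any compact Einstein factor, stable or not. One can also read the theorem as a bound on the order of vanishing of $\dv\Rm$ at infinity, in the spirit of \cite{DF}.

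If the decay is of infinite order, the curvature bound can be dropped as well. We call $(M,g,f)$ a \emph{shrinking end} if $M$ is connected and non-compact with compact, possibly empty, boundary, (\ref{soliton}) holds, $R\ge0$, and $f$ is proper. Every complete non-compact shrinker is a shrinking end.

\begin{thm}\label{second}
Let $E$ be an end of a complete shrinker $(M,g,f)$. Assume that either
\begin{itemize}
\item[(a)] $f^k|\nabla\ric|$ is bounded on $E$ for every $k>0$, or
\item[(b)] $\ric$ is bounded below on $E$ and $\int_Ef^k|\dv\Rm|\,\dvol_g<\infty$ for every $k>0$.
\end{itemize}
Then $(M,g)$ is rigid. Moreover, every shrinking end on which (a) holds has parallel Ricci tensor.
\end{thm}

Our last result shows that infinite order is optimal in the final assertion, and that completeness is essential in Theorem \ref{main}. It is the analogue of L. Wang's examples \cite{W} for the mean curvature flow.

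\begin{thm}\label{example}
There is a constant $\Lambda$ such that for every $k>0$ the manifold $S^2\times\{z\in\mathbb C:|z|\ge2\}$ carries a K\"ahler shrinking end on which $|\Rm|\le\Lambda$, $f^k|\nabla\ric|$ is bounded, and $R$ is not constant.
\end{thm}

Our exponent $k(n,\Lambda)$ is not explicit, and we do not know whether it can be taken independent of $\Lambda$. Nor do we know whether the lower Ricci bound in (b) is needed.

The proofs rest on a triangular elliptic system for three tensors which vanish on rigid shrinkers, and on a Carleman estimate for the drift Laplacian. The device of rescaling the components of a triangular system comes from \cite{KW}, and the use of projections to measure the failure of a splitting goes back to \cite{K}. Our system involves neither a model metric nor a gauge. The Carleman estimate uses a convexified weight and a radial multiplier, as in resolvent estimates; see for instance \cite{Da}.

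Section 2 contains the formulas we need. Theorems \ref{main}, \ref{second} and \ref{example} are proved in Sections 3, 4 and 5.

\section{Basic Formulas}

We compute in orthonormal frames and sum over repeated indices. Our sign convention is $[\nabla_i,\nabla_j]v_k=R_{ijkl}v_l$, so that $\ric_{ik}=R_{ijkj}$. For a symmetric $2$-tensor $h$ we put $\Rm(h)_{ik}=R_{ijkl}h_{jl}$, and we multiply $2$-tensors as endomorphisms. We write
\[
S=\ric,\qquad H=\hess f=\tfrac12g-S,\qquad Q=S^2-\tfrac12S=H^2-\tfrac12H,
\]
and $D=\dv\Rm$, that is, $D_{ijk}=\nabla_lR_{ijkl}$. For a tensor $T$, let $\dot T=\nabla_{\nabla f}T$ and $\Delta_fT=\Delta T-\dot T$. Each eigenvalue of $S$ or $H$ lies within $4|Q|$ of $\{0,\frac12\}$, and
\begin{equation}\label{lower}
S\ge-2|Q|g,\qquad H\ge-2|Q|g .
\end{equation}

\begin{lem}\label{basic}
On any shrinker,
\begin{enumerate}
\item[(1)] $\nabla R=2S(\nabla f)$, \ $\Delta f=\frac n2-R$, \ $\Delta_ff=\frac n2-f$;
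\item[(2)] $D_{ijk}=R_{ijkl}f_l=\nabla_jS_{ik}-\nabla_iS_{jk}$, \ and hence $\nabla_jR=2D_{iji}$;
\item[(3)] $\Delta_fS=2\Rm(H)$, \ $\Delta_fR=R-2|S|^2$;
\item[(4)] $\Delta_fR_{ijkl}=R_{ijkl}-R_{ijpq}R_{klpq}-2R_{ipkq}R_{jplq}+2R_{iplq}R_{jpkq}$;
\item[(5)] $\Delta_f\nabla_kS_{ij}=\nabla_k\Delta_fS_{ij}+\frac12\nabla_kS_{ij}+2R_{lkip}\nabla_lS_{pj}+2R_{lkjp}\nabla_lS_{ip}$;
\item[(6)] $\dot R_{ijkl}=-H_{ip}R_{pjkl}-H_{jp}R_{ipkl}-\nabla_iD_{klj}+\nabla_jD_{kli}$.
\end{enumerate}
\end{lem}

\begin{proof}
Formulas (1)--(4) are standard; see \cite{H,PW2}. For (5), commute $\nabla_k$ with $\Delta$ and with $\nabla_{\nabla f}$. The terms containing $\dv\Rm$ cancel by (2), and $S+H=\frac12g$. For (6), contract the second Bianchi identity with $\nabla f$ and use (2).
\end{proof}

The next lemma lets us pass from $D$ to $\nabla S$ and $Q$. Its second identity is a relative of \cite[Lemma 2.5]{Cai}.

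\begin{lem}\label{DtoS}
On any shrinker,
\begin{align}
Q_{ij}&=f_k\nabla_iS_{jk}-\tfrac12\nabla_i\nabla_jR,\label{Qid}\\
|\nabla S|^2&=\tfrac14\Delta_f(R-\Delta_fR)-2S_{ik}(\nabla_jD_{ijk}-f_jD_{ijk}).\label{Sid}
\end{align}
In particular, where $f\ge1$ and $|S|\le A$, we have $|\nabla S|^2\le C(n,A)f\sum_{j=0}^3|\nabla^jD|$.
\end{lem}

\begin{proof}
Differentiating $\nabla R=2S(\nabla f)$ gives (\ref{Qid}), as $SH=-Q$. By Lemma \ref{basic}(2) and (3),
\[
(\nabla_j-f_j)D_{ijk}=(\nabla_j-f_j)(R_{ijkl}f_l)=\Rm(H)_{ik}=\tfrac12\Delta_fS_{ik}.
\]
Substitute this and $2|S|^2=R-\Delta_fR$ into $|\nabla S|^2=\frac12\Delta_f|S|^2-\langle S,\Delta_fS\rangle$ to get (\ref{Sid}). The inequality follows because $\nabla R$ is a trace of $2D$.
\end{proof}

We now set up the system. Fix a smooth function $\zeta$ on $\mathbb R$ with $\zeta=1$ on $(-\infty,\frac18]$ and $\zeta=0$ on $[\frac38,\infty)$. Define the smooth tensors $\Pi=\zeta(S)$ and $U=\Rm(\Pi)$, and put
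\[
Y=(Y_0,Y_1,Y_2)=(U,Q,\nabla S),\qquad w=|Q|+|\nabla S|+|\nabla^2S|+|\nabla^3S| .
\]
Let $V_0h=2\Rm(h)-h$, $V_1h=2\Rm(h)$, and
\[
(V_2T)_{kij}=-\tfrac12T_{kij}-2R_{lkip}T_{lpj}-2R_{lkjp}T_{lip}.
\]
These three endomorphisms are symmetric; for $V_2$ this is because $R_{lkip}=R_{klpi}$.

\begin{prop}\label{system}
At a point where $|\nabla^j\Rm|\le A$ for $0\le j\le3$, we have, with $C=C(n,A)$,
\begin{align}
|Y|+|\nabla Y|+|\dot S|&\le Cw,\label{Yw}\\
|(\Delta_f+V_0)Y_0|&\le Cw\,(|Y|+|\nabla Y|),\label{s0}\\
|(\Delta_f+V_1)Y_1|&\le C|Y_0|+Cw|Y|,\label{s1}\\
|(\Delta_f+V_2)Y_2|&\le C(|\nabla Y_0|+|Y_1|+|\nabla Y_1|).\label{s2}
\end{align}
In particular,
\begin{equation}\label{crude}
|\Delta_fY|\le C(|Y|+|\nabla Y|).
\end{equation}
\end{prop}

\begin{proof}
The function $e(\lambda)=(1-2\lambda-\zeta(\lambda))/(\lambda^2-\frac12\lambda)$ is smooth on $\mathbb R$, with $e(0)=4$ and $e(\frac12)=-4$. Since $2H=\Pi+e(S)Q$, Lemma \ref{basic}(3) gives
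\begin{equation}\label{DS}
\Delta_fS=U+\Rm(e(S)Q).
\end{equation}
Differentiating and using Lemma \ref{basic}(5), we obtain (\ref{s2}). We also obtain
\[
|\Delta_f\Pi|\le C(|\Delta_fS|+|\nabla S|^2)\le C|Y|.
\]
By Lemma \ref{basic}(3) and (4), the left sides of (\ref{Yw})--(\ref{s1}) are bounded by $C$. So these inequalities hold where $|Q|\ge\frac1{32}$.

Suppose that $|Q|<\frac1{32}$. Near the point, $S$ has no eigenvalue in $[\frac18,\frac38]$, so $\Pi$ is an orthogonal projection. Choose a frame adapted to its image $\mathcal B$ and kernel $\mathcal F$. Call $R_{ijkl}$ or $\nabla_pR_{ijkl}$ \emph{mixed} if $i,j,k,l$ do not all belong to the same one of $\mathcal B$, $\mathcal F$. Consider the Ricci identity
\[
[\nabla_i,\nabla_j]\Pi_{kl}=R_{ijkp}\Pi_{pl}+R_{ijlp}\Pi_{kp}.
\]
Its right side is $R_{ijkl}$ when $k\in\mathcal F$ and $l\in\mathcal B$. Every mixed component is a combination of such components, by the curvature symmetries and the first Bianchi identity. Using also the derivative of the Ricci identity, we get
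\begin{equation}\label{mixed}
|\Rm^{\rm mixed}|\le C(|\nabla^2S|+|\nabla S|^2),\qquad |(\nabla\Rm)^{\rm mixed}|\le Cw .
\end{equation}
Hence $U=\Pi S+O(w)$ and $\nabla_pU=\Pi(\nabla_pS)\Pi+O(w)$. Since $|\Pi S|\le C|Q|$ and $\dot S=\Delta S-\Delta_fS$, this proves (\ref{Yw}).

By Lemma \ref{basic}(4),
\begin{equation}\label{DU}
((\Delta_f+V_0)U)_{ik}=-G_{ik}+2\nabla_pR_{ijkl}\nabla_p\Pi_{jl}+R_{ijkl}\Delta_f\Pi_{jl},
\end{equation}
where
\[
G_{ik}=\sum_{j\in\mathcal B}\sum_{p,q}\big(R_{ijpq}R_{kjpq}-2R_{ipjq}R_{kqjp}\big).
\]
The terms of $G$ with $p,q\in\mathcal B$ cancel. Indeed, summing over $j,p,q\in\mathcal B$, antisymmetry in $j,q$ and the first Bianchi identity give
\[
2R_{ipjq}R_{kqjp}=R_{ipjq}(R_{kqjp}-R_{kjqp})=R_{ipjq}R_{kpjq}=R_{ijpq}R_{kjpq}.
\]
In each remaining term both factors are mixed, so $|G|\le Cw(|Y|+|\nabla Y|)$. Differentiating $\Pi^2=\Pi$ shows that the diagonal blocks of $\nabla_p\Pi$ vanish and that those of $\Delta_f\Pi$ are $O(|\nabla S|^2)$. In (\ref{DU}) the off-diagonal blocks, which are $O(|Y|)$, multiply only mixed components. This proves (\ref{s0}).

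Finally, let $J=2\Pi-g$. Then $S-\frac14g=-\frac14J+O(|Q|)$ and $e(S)Q=4JQ+O(|Q|^2)$. By (\ref{DS}),
\begin{align*}
\Delta_fQ&=(S-\tfrac14g)\Delta_fS+(\Delta_fS)(S-\tfrac14g)+2\nabla_pS\,\nabla_pS\\
&=-J\Rm(JQ)-\Rm(JQ)J+O(|U|+|Q|^2+|\nabla S|^2).
\end{align*}
The tensor $Q$ is block diagonal. So by (\ref{mixed}) both $J\Rm(JQ)$ and $\Rm(JQ)J$ equal $\Rm(Q)+O(w|Q|)$, and (\ref{s1}) follows.
\end{proof}

\begin{rem}\label{UC}
By Aronszajn's theorem \cite{Ar}, a solution of $|\Delta Y|\le C(|Y|+|\nabla Y|)$ on a connected manifold vanishes identically if it vanishes on a nonempty open set. As (\ref{crude}) holds on every compact set with some constant, this applies to $Y$ on any shrinker.
\end{rem}

We also use three facts about a complete shrinker. First, $R\ge0$ \cite{Ch}. Second, $f$ has a minimum point $o$, and with $d=d(\cdot,o)$,
\begin{equation}\label{growth}
\tfrac14(d-c_n)_+^2\le f\le\tfrac14(d+c_n)^2,
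\end{equation}
where $c_n$ depends only on $n$ \cite{CZ,HM}. Third, by the no-local-collapsing theorem of \cite{LW}, there is $\kappa>0$ depending on the shrinker such that
\begin{equation}\label{noncollapse}
\vol B(x,\ell)\ge\kappa\ell^n\qquad\text{if } d(x)>1 \text{ and } \ell<1/d(x).
\end{equation}
On any shrinking end $2\sqrt f$ is $1$-Lipschitz, since $R\ge0$. Lastly, Taylor's formula along geodesics gives, for any tensor $T$ and any relatively compact interior ball $B=B(x,\ell)$,
\begin{align}
|T|(x)&\le\frac1{\vol B}\int_B|T|+\ell\sup_B|\nabla T|,\label{int0}\\
|\nabla T|(x)&\le C_n\Big(\ell^{-1}\sup_B|T|+\ell\sup_B|\nabla^2T|\Big).\label{int1}
\end{align}

\section{Proof of Theorem \ref{main}}

We begin with estimates that will also be used in Section 4. Let $a\ge1$, let $\Omega$ be a component of $\{f\ge a\}$ in a shrinking end, disjoint from the boundary, and put $\theta=\sqrt{a/f}$. Note that $f^{-1/2}\le\theta\le1$. We assume that on $\Omega$
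\begin{equation}\label{hyp}
2R\le a,\qquad |\nabla^j\Rm|\le A\quad(0\le j\le3),\qquad w\le A\theta^3 .
\end{equation}
For now, the positive constants $c$ and $C$, and those in $O(\cdot)$, depend only on $n$ and $A$. It is important that they do not depend on $a$.

We have $\frac12f\le|\nabla f|^2\le f$ on $\Omega$. The flow of $f\nabla f/|\nabla f|^2$ therefore identifies $\Omega$ with $\Sigma\times[0,\infty)$, where $\Sigma=\Omega\cap\{f=a\}$ is closed and connected. In these coordinates $f=ae^s$ and $\theta=e^{-s/2}$. Let $g_s$ be the metric induced on $\Sigma\times\{s\}$.

\begin{lem}\label{geometry}
There is an integer $0\le m\le n$ such that on $\Omega$
\begin{enumerate}
\item[(1)] $|\nabla_{\nabla f}\Rm|\le C\theta$ and $|\Delta f-\frac m2|\le C\theta$;
\item[(2)] $\partial_sg_s=g_s-2S|_{T\Sigma}+O(\theta)$, and $e^{-t}g_t\le Ce^{-s}g_s$ for $t\ge s$;
\item[(3)] the ratio of the measures $f^{-m/2}\dvol_g$ and $a^{(1-m)/2}\dvol_{g_0}\,ds$ lies in $[c,C]$.
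\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_{ijkl}=H_{ip}R_{pjkl}$. By Lemma \ref{basic}(6), (\ref{Yw}) and $H^2=\frac12H+Q$,
\[
\dot Z_{ijkl}=-\tfrac12Z_{ijkl}-H_{jp}Z_{ipkl}+O(w).
\]
Using (\ref{lower}) and $\dot f\le f$, we get $\partial_s(\theta^{-1}|Z|)\le C\theta^{-1}w\le Ce^{-s}$ wherever $Z\ne0$. Thus $|Z|\le C\theta$, and Lemma \ref{basic}(6) gives the first bound in (1). Next, $2\Delta f$ lies within $8n|Q|$ of an integer in $[0,n]$. This integer is a constant $m$ on the connected set $\{\theta\le c\}$, if $c$ is small. On $\{\theta>c\}$ the second bound in (1) is trivial.

The formula $\partial_sg_s=2f|\nabla f|^{-2}H|_{T\Sigma}$ gives the first part of (2). The second part follows from (\ref{lower}), as $\theta$ is integrable in $s$.

The unit normal $\mathbf n=\nabla f/|\nabla f|$ satisfies $|S(\mathbf n)|=|\nabla R|/(2|\nabla f|)\le C\theta$. Hence
\[
\partial_s\log\dvol_{g_s}=\frac f{|\nabla f|^2}\big(\Delta f-H(\mathbf n,\mathbf n)\big)=\frac{m-1}2+O(\theta).
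\]
Since $\dvol_g=f|\nabla f|^{-1}\dvol_{g_s}\,ds$, this proves (3).
\end{proof}

To localize our estimates, let $\rho\ge0$ be a locally Lipschitz function on $\Omega$, independent of $s$, with $|\nabla\rho|\le L\theta$. The choice $\rho=0$ is allowed. Constants may now depend also on $L$. Put $\sigma=f^{-m/2}e^{-\rho}$ and $d\nu=\sigma\,\dvol_g$. By Lemma \ref{geometry}(1),
\begin{equation}\label{sigma}
|\nabla\sigma|+|\dv(\sigma\nabla f)|\le C\theta\sigma .
\end{equation}

For parameters $\tau\ge2$ and $\alpha\ge\tau^4$, define functions $\mu$, $q>0$ and $\phi$ of $f$ by
\[
\mu=\alpha e^{\tau(1-\theta)},\qquad f\,(q^2+q)=\mu,\qquad \phi'=q,\quad\phi(2a)=0 .
\]
Then $fq^2\le\mu$, $fq=\mu/(1+q)$ and $(2q+1)fq'=(\frac12\tau\theta-1)(q^2+q)$. Consequently
\begin{equation}\label{q}
q\le\theta\sqrt\mu,\qquad \tfrac12\sqrt\alpha\le fq\le\alpha e^\tau,\qquad f|q'|\le\tau q .
\end{equation}
Let $V=V_0\oplus(V_1-\frac12)\oplus(V_2-1)$. It is symmetric, $|V|\le C$, and $|\dot V|\le C\theta$ by Lemma \ref{geometry}(1).

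\begin{lem}\label{carleman}
There are $\tau_0$ and $C$, depending only on $n,A,L$, such that for all $\tau\ge\tau_0$, $\alpha\ge\tau^4$ and all smooth sections $X$ compactly supported in the interior of $\Omega$,
\[
\tau\int\theta e^{2\phi}\big(\mu|X|^2+|\nabla X|^2\big)\,d\nu\le C\int e^{2\phi}|(\Delta_f+V)X|^2\,d\nu .
\]
\end{lem}

\begin{proof}
All integrals are with respect to $\nu$. Put $v=e^\phi X$ and $F=e^\phi(\Delta_f+V)X$. Then
\begin{equation}\label{conj}
F=\Delta v-(1+2q)\dot v+(\tilde\mu+V)v-(\Delta\phi)v,
\end{equation}
where $\tilde\mu=(q^2+q)|\nabla f|^2=\mu(1-R/f)$. By (\ref{q}), $|\Delta\phi|\le C\tau q$. Moreover,
\[
\nabla f(\tilde\mu)=\tfrac12\tau\theta\mu(1-R/f)^2-\mu\,\nabla f(R/f)\ge(\tfrac\tau8-C)\theta\mu .
\]

We pair (\ref{conj}) with $-2\dot v$. By Lemma \ref{basic}(2),
\[
\nabla_i\dot v=H_{ij}\nabla_jv+(\nabla_{\nabla f}\nabla v)_i+O(|D||v|).
\]
Integrating by parts and using (\ref{lower}), (\ref{hyp}) and (\ref{sigma}), we find
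\begin{align*}
-2\int\langle\Delta v,\dot v\rangle
&\ge\int\Big(2H_{ij}\langle\nabla_iv,\nabla_jv\rangle+\nabla f(|\nabla v|^2)-C\theta|\nabla v|(|v|+|\dot v|)\Big)\\
&\ge-C\int\theta(|\nabla v|^2+|v|^2)-\frac12\int|\dot v|^2 .
\end{align*}
Since $V$ is symmetric, another integration by parts gives
\[
-2\int\langle(\tilde\mu+V)v,\dot v\rangle\ge(\tfrac\tau8-C)\int\theta\mu|v|^2 .
\]
Also $2|\Delta\phi||v||\dot v|\le q|\dot v|^2+C\tau^2q|v|^2$, and $\tau^2q\le\theta\mu$ by (\ref{q}) and $\mu\ge\tau^4$. Together with $2|F||\dot v|\le2|F|^2+\frac12|\dot v|^2$, these inequalities yield
\begin{equation}\label{c1}
\int(1+q)|\dot v|^2+(\tfrac\tau8-C)\int\theta\mu|v|^2\le2\int|F|^2+C\int\theta|\nabla v|^2 .
\end{equation}

Next we pair (\ref{conj}) with $\theta v$ and obtain
\[
\int\theta|\nabla v|^2\le\int\theta|v|\Big(C|\nabla v|+(1+2q)|\dot v|+C\mu|v|+|F|\Big).
\]
As $\tau(1+q)\le2\mu$, it follows that
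\begin{equation}\label{c2}
\int\theta|\nabla v|^2\le C\int\theta\mu|v|^2+\frac2\tau\int\Big((1+q)|\dot v|^2+|F|^2\Big).
\end{equation}
For large $\tau$, substituting (\ref{c2}) into (\ref{c1}) gives
\[
\int(1+q)|\dot v|^2+\tau\int\theta\mu|v|^2\le C\int|F|^2.
\]
Then (\ref{c2}) gives $\tau\int\theta|\nabla v|^2\le C\int|F|^2$. The lemma follows, because $e^\phi|\nabla X|\le|\nabla v|+\sqrt\mu\,|v|$.
\end{proof}

The weight $e^\phi$ grows only polynomially. This is why a finite order of decay suffices in the next proposition. Note that the size of the bound on $f^Kw$ does not enter the conclusion.

\begin{prop}\label{improve}
Assume (\ref{hyp}). For all $p\ge0$ and $\delta>0$ there is $K=K(n,A,L,p,\delta)$ such that, if $f^Kw$ is bounded on $\Omega$, then
\begin{equation}\label{key}
\int_{\Omega\cap\{f\ge2a\}}\theta^{-p}|Y|^2\,d\nu\le\delta\int_{\Omega\cap\{f\le2a\}}\big(|Y|^2+|\nabla Y|^2\big)\,d\nu .
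\end{equation}
\end{prop}

\begin{proof}
Let $X=(Y_0,\theta Y_1,\theta^2Y_2)$. We have $|\nabla\log\theta|\le\theta$ and $\Delta_f\theta^j=(\frac j2+O(\theta))\theta^j$ for $j=1,2$. Since $w\le A\theta^3$, the triangular form of (\ref{s0})--(\ref{s2}) gives
\begin{equation}\label{X}
|(\Delta_f+V)X|\le C\theta(|X|+|\nabla X|).
\end{equation}
For $T>2a$, choose a cutoff function $\chi$ of $f$, supported in $\{a<f<2T\}$ and equal to $1$ on $\{2a\le f\le T\}$, with $|\nabla\chi|+|\Delta_f\chi|\le C$. Apply Lemma \ref{carleman} to $\chi X$, and fix $\tau$ so large that the right side of (\ref{X}) is absorbed. We get
\[
\alpha\int_{\{2a\le f\le T\}}\theta e^{2\phi}|X|^2\,d\nu\le C\int_{\{f\le2a\}\cup\{T\le f\le2T\}}e^{2\phi}\big(|Y|^2+|\nabla Y|^2\big)\,d\nu .
\]
On $\{f\le2a\}$ we have $\phi\le0$. On $\{f\ge2a\}$, (\ref{q}) gives
\[
(f/2a)^{\sqrt\alpha}\le e^{2\phi}\le(f/2a)^{2\alpha e^\tau}.
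\]
By Lemma \ref{geometry}(3), $\nu(\{T\le f\le2T\})$ is bounded in $T$. So by (\ref{Yw}) the integral over this set tends to $0$ as $T\to\infty$, provided $K>\alpha e^\tau$. If $2\sqrt\alpha\ge p+5$, then $\theta e^{2\phi}|X|^2\ge2^{-(p+5)/2}\theta^{-p}|Y|^2$ on $\{f\ge2a\}$. We obtain (\ref{key}) by choosing first $\alpha$ and then $K$ large.
\end{proof}

We will apply Proposition \ref{improve} twice. The first application shows that the decay of $w$ sets in at a controlled distance from $o$. The second shows that $Y$ would then drop faster than unique continuation on a bounded region allows.

\begin{proof}[Proof of Theorem \ref{main}]
In this proof $c$, $C$ and $C_i$ depend only on $n$ and $\Lambda$. Shi's estimates \cite{Sh}, applied to the Ricci flow generated by the shrinker, give $|\nabla^j\Rm|\le C(n,\Lambda,j)$ for all $j$. Let $a_0=\max\{100,2n^2\Lambda\}$, so that $2R\le a_0$. Since $f$ has no critical point in $\{f\ge a_0\}$, some component $\Omega_0$ of this set is contained in $E$ outside a compact set.

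\medskip
\noindent\emph{Step 1: pointwise decay.}
Assume $k\ge n+1$. By (\ref{noncollapse}) and (\ref{int0}) with $\ell=f^{-k/(n+1)}$, the function $f^{k/(n+1)}|D|$ is bounded on $\Omega_0$. By (\ref{int1}) and Shi's estimates, taking a derivative at worst halves the order of decay. We apply this to $D$, then use Lemma \ref{DtoS}, and then apply it to $\nabla S$. It follows that for any given $K$, the function $f^Kw$ is bounded on $\Omega_0$ once $k\ge k(n,K)$. We take for $K$ the largest of $7$ and the two exponents required by Proposition \ref{improve} in Steps 2 and 3. These will depend only on $n$ and $\Lambda$.

Let $z=|Q|+|\nabla S|$ and fix $C_0\ge1$ with $z\le C_0$ on $M$. Put
\[
b=\max_{\Omega_0}f\,(z/C_0)^{1/6},\qquad a=\max\{b/2,\,2a_0\},\qquad\Omega=\Omega_0\cap\{f\ge a\}.
\]
The maximum exists because $K>6$. We have $z\le64C_0(a/f)^6$ on $\Omega_0$. For $x\in\Omega$, the ball $B(x,2)$ lies in $\Omega_0$, and $|\nabla S|\le C\theta(x)^{12}$ there. Using (\ref{int1}) with $\ell=\theta(x)^6$, we get $|\nabla^2S|\le C\theta(x)^6$ on $B(x,1)$. Using it with $\ell=\theta(x)^3$, we get $|\nabla^3S|(x)\le C\theta(x)^3$. Thus (\ref{hyp}) holds with $A=A(n,\Lambda)$.

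\medskip
\noindent\emph{Step 2: $a=2a_0$.}
Suppose not. Then $b=2a$. Let $x_1=(y_1,s_1)$ be a point where the maximum $b$ is attained, and let $\theta_1=\theta(x_1)$. Then
\begin{equation}\label{extremal}
f(x_1)\ge2a,\qquad z(x_1)=64C_0\theta_1^{12}.
\end{equation}

We construct a weight $\rho$ adapted to $y_1$. The level sets of $f$ have second fundamental form $H/|\nabla f|=O(\theta)$, and $\Rm(\cdot,\cdot,\cdot,\mathbf n)=D/|\nabla f|=O(\theta)$. By the Gauss equation and Lemma \ref{geometry}(2), the curvature of $g_s$ is bounded by $C$ and
\[
\partial_sg_s=g_s-2\ric(g_s)+O(\theta).
\]
As in Hamilton's distance distortion estimate \cite{H}, the second variation formula gives $\int_\gamma\ric(g_s)(\gamma',\gamma')\le C$ along every minimizing unit speed geodesic $\gamma$ of $g_s$. Hence $d_s=d_{g_s}(y,y_1)$ satisfies $\partial_sd_s\ge(\frac12-C\theta)d_s-C$ for almost every $s$. This implies
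\[
\partial_s\log(1+e^{-s/2}d_s)\ge-Ce^{-s/2}.
\]
Therefore $r(y)=\limsup_{s\to\infty}e^{-s/2}d_{g_s}(y,y_1)$ satisfies $r(y)\ge c\,d_{g_0}(y,y_1)-1$. By Lemma \ref{geometry}(2), $r$ is finite and
\[
|r(y)-r(y')|\le Ce^{-s/2}d_{g_s}(y,y')\qquad\text{for every } s.
\]
So, as a function on $\Omega$ independent of $s$, it has $|\nabla r|\le C\theta$. Let $v_1=\vol_{g_0}B_{g_0}(y_1,1)$. By the Bishop--Gromov theorem, we can fix $C_1$ such that $\rho=C_1r$ satisfies
\[
\int_\Sigma e^{-\rho}\,\dvol_{g_0}\le Cv_1 .
\]

We apply Proposition \ref{improve} with this $\rho$ and with $p=13n+23$. By Lemma \ref{geometry}(3), the right side of (\ref{key}) is at most $C\delta a^{(1-m)/2}v_1$.

To bound the left side from below, note that $\nabla_{\nabla f}=\Delta-\Delta_f$. So Lemma \ref{basic}(3) and (5) give $|\partial_sz|\le C$. Also $|\nabla z|\le C$ and $g_{s_1}\le C\theta_1^{-2}g_0$. By (\ref{extremal}), we therefore have $z\ge\theta_1^{12}$ on
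\[
P=B_{g_0}(y_1,c\theta_1^{13})\times[s_1,s_1+c\theta_1^{12}]\subset\{f\ge2a\}.
\]
On $P$ we also have $\rho\le C$ and $\theta\le\theta_1$. Lemma \ref{geometry}(3) and the Bishop--Gromov theorem give $\nu(P)\ge c\,\theta_1^{13n-1}a^{(1-m)/2}v_1$. The left side of (\ref{key}) is thus at least
\[
c\,\theta_1^{24-p}\,\nu(P)\ge c\,a^{(1-m)/2}v_1 .
\]
This is a contradiction if $\delta=\delta(n,\Lambda)$ is small.

\medskip
\noindent\emph{Step 3: $Y\equiv0$.}
Suppose not. By (\ref{crude}), $\Delta_f|Y|^2\ge-C_2|Y|^2$ on $M$. Let $l=C_2+1$. As $Y$ is bounded, $|Y|^2(1+f)^{-l}$ attains a positive maximum at some point $x_0$. There,
\[
-C_2\le\frac{\Delta_f|Y|^2}{|Y|^2}\le\frac{\Delta_f(1+f)^l}{(1+f)^l}\le\frac{l(\frac n2-f)}{1+f}+\frac{l(l-1)f}{(1+f)^2}.
\]
The right side tends to $-l<-C_2$ as $f\to\infty$, so $f(x_0)\le C$. By Step 2 and (\ref{growth}), a ball $B(o,C_3)$ with $C_3\ge2$ contains $x_0$ and $\{f\le4a\}$.

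The section $\hat Y=Y/|Y(x_0)|$ satisfies $|\hat Y|^2\le(1+f)^l$ on $M$. Hence $|\hat Y|\le C$ and $|\Delta\hat Y|\le C(|\hat Y|+|\nabla\hat Y|)$ on $B(o,3C_3)$. Fix $r_0=r_0(n,\Lambda)\le\frac12$ such that for every $x$, the metric $\exp_x^*g$ is uniformly equivalent to the Euclidean metric on the ball of radius $4r_0$. Its derivatives there are controlled by Shi's estimates. For $x\in B(o,2C_3)$, interior elliptic estimates bound the lift of $\hat Y$ in $W^{2,2n}$, and hence in $C^{1,1/2}$, on the ball of radius $3r_0$. In particular, $|\nabla\hat Y|\le C$ on $B(o,2C_3)$.

Choose $x_2\in\Omega$ with $f(x_2)=3a$. Then $B(x_2,1)\subset\Omega\cap\{2a\le f\le4a\}$. Proposition \ref{improve}, with $\rho=0$ and $p=0$, and the Bishop--Gromov theorem give
\[
\int_{B(x_2,1)}|\hat Y|^2\,\dvol_g\le C\delta\vol B(o,C_3)\le C\delta\vol B(x_2,1).
\]
With the gradient bound and volume comparison, this implies
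\begin{equation}\label{small}
|\hat Y|^{n+2}\le C\delta\quad\text{on }B(x_2,r_0).
\end{equation}

We claim that for every $\varepsilon>0$ there is $\varepsilon'=\varepsilon'(n,\Lambda,\varepsilon)>0$ such that, for $x\in B(o,2C_3)$, the bound $|\hat Y|\le\varepsilon'$ on $B(x,r_0)$ implies $|\hat Y|\le\varepsilon$ on $B(x,2r_0)$. Otherwise, lift a sequence of counterexamples to the ball of radius $3r_0$. Along a subsequence the metrics converge smoothly, and the sections converge in $C^1$ and weakly in $W^{2,2n}$. The limit is nonzero, satisfies the same differential inequality, and vanishes on the ball of radius $r_0$. This contradicts Aronszajn's theorem and proves the claim.

A minimizing geodesic from $x_2$ to $x_0$ lies in $B(o,2C_3)$ and has length at most $2C_3$. Starting from (\ref{small}) and applying the claim a bounded number of times along it, we get $|\hat Y(x_0)|\le\frac12$ if $\delta=\delta(n,\Lambda)$ is small. But $|\hat Y(x_0)|=1$. Hence $Y\equiv0$.

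\medskip
In particular $\nabla\ric=0$. So $R$ is constant, and $R_{ijkl}f_l=0$ by Lemma \ref{basic}(2). By \cite[Theorem 1.2]{PW1}, a complete shrinker with constant scalar curvature and $\Rm(\cdot,\nabla f,\cdot,\nabla f)=0$ is rigid.
\end{proof}

\section{Proof of Theorem \ref{second}}

We show in turn that the Ricci tensor is bounded on the end, that the curvature grows at most polynomially, and that the curvature is bounded. Proposition \ref{improve} then applies.

Replacing $E$ by an unbounded component of $\{f\ge t\}$ contained in it, for a large regular value $t$, we may assume that $E$ is a shrinking end. In case (a) we use nothing else about $E$.

\begin{lem}\label{ricbound}
In both cases, $|S|$ is bounded on $E$.
\end{lem}

\begin{proof}
Assume (a). Let $\gamma:[0,1]\to E$ be any unit speed geodesic starting at a point where $f$ is large. By (\ref{Qid}),
\[
\int_0^1Q(\gamma',\gamma')=\int_0^1(\nabla_{\gamma'}S)(\gamma',\nabla f)-\tfrac12(R\circ\gamma)'\Big|_0^1\le C .
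\]
Since $Q(\gamma',\gamma')\ge|S\gamma'|^2-\frac12|S\gamma'|$, we have $|S\gamma'|\le C$ at some point of $\gamma$. As $\nabla S$ is bounded, $|S\gamma'(0)|\le C$ as well.

Assume (b). It suffices to bound $R$. The lower bound on $S$ and the inequality $R\le f$ give $|S|\le Cf$, and hence $|\nabla R|\le Cf^{3/2}$. Suppose that $R(x)\ge n+1$ with $f(x)$ large, and let $\ell=f(x)^{-2}$. On $B(x,\ell)$ we then have $R\ge n$, so $-\Delta_fR\ge\frac2nR^2-R\ge n$. Integrating against a cutoff function, we get
\[
n\vol B(x,\ell/2)\le C\ell^{-1}\int_{B(x,\ell)}|\nabla R|\le C\ell^{-1}\int_{B(x,\ell)}|D| .
\]
The right side decays faster than every power of $f(x)$. By (\ref{noncollapse}), this is impossible for large $f(x)$.
\end{proof}

Fix $a_0\ge100$ larger than $2\sup_ER$ and than the values of $f$ on $\partial E$. The flow $\Phi_t$ of $\nabla f$ is defined on $\{f\ge a_0\}$ for all $t\ge0$, and with $h=\sup_E|H|$,
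\begin{equation}\label{bilip}
e^{-2ht}g\le\Phi_t^*g\le e^{2ht}g,\qquad e^{t/2}f\le f\circ\Phi_t\le e^tf .
\end{equation}
So the volume of the sublevel sets of $f$ grows at most polynomially. Therefore $\int_Ef^k|D|<\infty$ for all $k$ in case (a) too.

For complete shrinkers with bounded Ricci curvature, polynomial growth of the curvature is due to Munteanu and M.-T. Wang \cite{MWm}. We need it on a single end, and give a direct proof.

\begin{lem}\label{tame}
There are numbers $p$ and $p_j$ such that, where $f$ is large, $|\nabla^j\Rm|\le C_jf^{p_j}$ for all $j\ge0$, and $\vol B(x,\ell)\ge c\,\ell^n$ for $\ell\le f(x)^{-p}$.
\end{lem}

\begin{proof}
We use Anderson's regularity theorem \cite{An}, which gives $\varepsilon,c_0>0$ depending only on $n$ with the following property. Suppose that $B(x,r)$ is relatively compact in the interior, that $r^2|\ric|\le\varepsilon$ on it, and that $\vol B(x,r)\ge(1-\varepsilon)\omega_nr^n$, where $\omega_n$ is the volume of the Euclidean unit ball. Then $B(x,c_0r)$ carries harmonic coordinates in which $g_{ij}(x)=\delta_{ij}$, and $g_{ij}$ and its inverse obey scale invariant $C^{1,1/2}$ bounds depending only on $n$.

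Call $(x,r)$ \emph{good} if $f(x)\ge2a_0$, $r\le1$, $r^2\sup_E|S|\le\varepsilon$ and $\vol B(x,r)\ge(1-\varepsilon)\omega_nr^n$. The coordinates show that for some $c_1=c_1(n)\le\frac12$, every good pair satisfies
\[
\vol B(x,c_1r)\ge(1-\tfrac\varepsilon2)\,\omega_n(c_1r)^n .
\]
By (\ref{bilip}), $\Phi_t(B(x,c_1r))$ lies in $B(\Phi_tx,e^{ht}c_1r)$ and has volume at least $e^{-nht}\vol B(x,c_1r)$. So there is $t_0=t_0(n,h)>0$ such that $(\Phi_tx,e^{ht}c_1r)$ is good for $0\le t\le t_0$.

The points of the compact set $\{f=2a_0\}$ are good with a common radius. Any $x$ with $f(x)\ge2a_0$ is reached from this set in time at most $2\log f(x)$. By iteration, $(x,r)$ is good for some $r\ge cf(x)^{-p'}$, with $c$ and $p'$ independent of $x$. This gives the volume bound.

Now let $r'=\min\{c_0r,f(x)^{-1/2}\}$ and $u=f-f(x)$. In the metric $r'^{-2}g$, the functions $u$ and $|\nabla u|$ are uniformly bounded on the unit ball about $x$, and
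\[
\Delta u=|\nabla u|^2+r'^2\big(\tfrac n2-f(x)-u\big),\qquad \ric_{ij}=\tfrac12r'^2g_{ij}-\nabla_i\nabla_ju .
\]
In harmonic coordinates, $\ric_{ij}=-\frac12g^{kl}\partial_k\partial_lg_{ij}$ up to terms quadratic in $\partial g$. By Schauder estimates, a $C^{j,1/2}$ bound for the metric, $j\ge1$, gives an interior $C^{j+2,1/2}$ bound for $u$, and then an interior $C^{j+1,1/2}$ bound for the metric. Scaling back, $|\nabla^j\Rm|(x)\le C_jr'^{-2-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Call a tensor on $E$ \emph{negligible} if it and all its covariant derivatives decay faster than every power of $f$. Apply (\ref{int0}) and (\ref{int1}) with $\ell$ an arbitrarily high power of $1/f$. By Lemma \ref{tame}, we find that $D$ is negligible. By Lemma \ref{DtoS} and (\ref{int1}), so are $\nabla S=-\nabla H$ and $Q$.

For any tensor $T$, the difference between $(\nabla_{\nabla f}\nabla T)_i$ and $\nabla_i\dot T-H_{ip}\nabla_pT$ is a sum of contractions of $D\otimes T$. Let $T_j=\nabla^j\Rm$. By Lemma \ref{basic}(6) and induction, $-\dot T_j$ is a negligible tensor plus $j+2$ terms, each obtained by applying $H$ to one slot of $T_j$. From (\ref{lower}) and Lemma \ref{tame} we conclude that
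\[
\nabla f(|T_j|^2)\le C_jf^{-1}\qquad\text{on }\{f\ge a_0\}.
\]
Integrating along $\Phi_t$ and using (\ref{bilip}), we see that each $\nabla^j\Rm$ is bounded on $E$.

Thus (\ref{hyp}) holds, with $a=a_0$ and some $A$, on a component $\Omega$ of $E\cap\{f\ge a_0\}$. Since $f^Kw$ is bounded for every $K$, inequality (\ref{key}) holds with $\rho=0$, $p=0$ and every $\delta>0$. So $Y=0$ on $\Omega\cap\{f\ge2a_0\}$. By Remark \ref{UC}, $\nabla\ric=0$ on $E$, and on $M$ when $E$ is an end of a complete shrinker $M$. In that case $M$ is rigid, as at the end of Section 3.
\end{proof}

\section{Proof of Theorem \ref{example}}

We perturb the cylinder by a K\"ahler potential whose leading term is a spherical harmonic of high degree. Let $g_0$ be the product metric on $S^2\times\mathbb C$, where $S^2$ has Gauss curvature $\frac12$. Let $J$ be the complex structure and $\omega_0$ the K\"ahler form. Put $r=|z|$, $f_0=\frac14r^2+1$ and $\xi=\nabla f_0=\frac r2\partial_r$. All functions below are defined on $\{r\ge1\}$ and invariant under the rotations of $\mathbb C$. Differential operators applied to $u$ refer to $g_0$.

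For $u$ small in $C^2$, let $g$ be the metric with K\"ahler form $\omega=\omega_0+2i\partial\bar\partial u$, and let $f=f_0+\xi u$. Since $(J\xi)u=0$, the $g$-gradient of $f$ is the holomorphic field $\xi$, so $\hess_gf$ is $J$-invariant. The $(1,1)$-form associated with $\ric_g+\hess_gf-\frac12g$ is
\[
i\partial\bar\partial\big(-\log(\omega^2/\omega_0^2)+\xi u-u\big).
\]
Thus $(g,f)$ satisfies the first equation in (\ref{soliton}) if
\begin{equation}\label{MA}
\mathcal Lu:=\Delta u-\xi u+u=\mathcal N(u),\qquad\text{where }\ \mathcal N(u)=\Delta u-\log(\omega^2/\omega_0^2).
\end{equation}
Here $\mathcal N(u)$ is a smooth function of $\nabla^2u$ which vanishes to second order at $0$.

Let $\|u\|_{j,\beta}$ be the supremum over $x$ of $r(x)^\beta\|u\|_{C^{j,1/2}(B(x,1)\cap\{r\ge1\})}$. Fix a non-integer $\beta>2k+5$. Constants may depend on $\beta$.

\begin{lem}\label{inverse}
There is a linear operator $\mathcal G$ with $\mathcal L\mathcal G\psi=\psi$ and $\|\mathcal G\psi\|_{2,\beta}\le C\|\psi\|_{0,2\beta}$.
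\end{lem}

\begin{proof}
Suppose $\|\psi\|_{0,2\beta}\le1$. The eigenvalues of $-\Delta_{S^2}$ are the integers $\lambda=l(l+1)/2$. On the corresponding modes, $\mathcal L$ acts as
\[
\mathcal L_\lambda y=y''+\Big(\frac1r-\frac r2\Big)y'+(1-\lambda)y .
\]
Let $\lambda_*=4\beta^2+\beta+2$.

First consider one of the finitely many modes with $\lambda<\lambda_*$, and let $\psi_\lambda(r)$ be the coefficient of $\psi$. In the variable $r^2/4$, the equation $\mathcal L_\lambda y=0$ is Kummer's equation. For every $\lambda$ it has solutions $y_1\sim r^{2-2\lambda}$ and $y_2\sim2r^{2\lambda-4}e^{r^2/4}$, with Wronskian $r^{-1}e^{r^2/4}$. Set
\[
y(r)=-y_2(r)\int_r^\infty y_1\psi_\lambda\,te^{-t^2/4}\,dt-y_1(r)\int_{r_*}^ry_2\psi_\lambda\,te^{-t^2/4}\,dt,
\]
with $r_*=\infty$ if $\lambda<\beta+1$ and $r_*=1$ if $\lambda>\beta+1$. Then $\mathcal L_\lambda y=\psi_\lambda$ and $|y|\le Cr^{-2\beta}$.

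Let $\psi^\perp$ be the remaining part of $\psi$. On the modes with $\lambda\ge\lambda_*$, the operator $-\mathcal L$ is coercive with respect to $e^{-f_0}\dvol_{g_0}$. So we can solve $\mathcal Lu_T=\psi^\perp$ in these modes on $\{1\le r\le T\}$, with zero boundary values. The function $y(r)=\|u_T(\cdot,r)\|_{L^2(S^2)}$ satisfies $\mathcal L_{\lambda_*}y\ge-Cr^{-2\beta}$ where it is positive. On the other hand,
\[
\mathcal L_{\lambda_*}r^{-2\beta}=(4\beta^2r^{-2}+\beta+1-\lambda_*)r^{-2\beta}\le-r^{-2\beta}.
\]
The maximum principle gives $y\le Cr^{-2\beta}$. Letting $T\to\infty$, we obtain a solution with the same bound which vanishes at $r=1$. It is unique by the maximum principle, and so depends linearly on $\psi$.

Let $u=\mathcal G\psi$ be the sum of these solutions. Then $\|u(\cdot,r)\|_{L^2(S^2)}\le Cr^{-2\beta}$, and $u|_{r=1}$ is a combination of finitely many fixed harmonics with bounded coefficients. Interior and boundary Schauder estimates on balls of radius $1/r$ bound the local $C^{2,1/2}$ norm of $u$ by $Cr^{9/2-2\beta}\le Cr^{-\beta}$.
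\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Choose an eigenvalue $\lambda>\beta+1$ with eigenfunction $\varphi$, and let $u_0=y_1(r)\varphi$. Then $\mathcal Lu_0=0$, and $\|u_0\|_{2,\beta}<\infty$ by the Schauder estimates just used. For $u,v$ of small norm,
\[
\|\mathcal N(u)-\mathcal N(v)\|_{0,2\beta}\le C(\|u\|_{2,\beta}+\|v\|_{2,\beta})\|u-v\|_{2,\beta}.
\]
By Lemma \ref{inverse} and the contraction principle, for small $\varepsilon>0$ the equation $u=\varepsilon u_0+\mathcal G\mathcal N(u)$ has a solution with $\|u-\varepsilon u_0\|_{2,\beta}\le C\varepsilon^2$. It solves (\ref{MA}). Differentiating (\ref{MA}) and applying Schauder estimates on balls of radius $1/r$, we see that $u$ is smooth on $\{r\ge2\}$, with $|\nabla^ju|\le C_j\varepsilon r^{j-\beta}$.

For small $\varepsilon$, the curvature of $g$ on $\{r\ge2\}$ is therefore as close as we wish to that of $g_0$. In particular $R>0$, and $|\Rm|$ is bounded by an absolute constant. Moreover $f$ is proper, $R\to1$ at infinity, and $|\nabla\ric|\le Cr^{5-\beta}\le Cf^{-k}$. The function
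\[
R+|\nabla f|_g^2-f=R-1+\xi^2u-\xi u
\]
is constant by the soliton equation and tends to $0$. So (\ref{soliton}) holds, and $(g,f)$ is a shrinking end with
\[
R=1+\xi u-\xi^2u=1+\varepsilon(\xi u_0-\xi^2u_0)+O(\varepsilon^2).
\]
If $\xi u_0-\xi^2u_0$ vanished on $\{r\ge2\}$, then $y_1$ would be a combination of $1$ and $r^2$ there, contradicting $y_1\sim r^{2-2\lambda}$. Hence $R\not\equiv1$ for small $\varepsilon$, and $R$ is not constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M. T. Anderson, Convergence and rigidity of manifolds under Ricci curvature bounds, Invent. Math. 102 (1990).

\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, J. Math. Pures Appl. 36 (1957).

\bibitem{BCCD} R. Bamler, C. Cifarelli, R. Conlon and A. Deruelle, A new complete two-dimensional shrinking gradient K\"ahler--Ricci soliton, Geom. Funct. Anal. 34 (2024).

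\bibitem{Cai} M. Cai, On shrinking gradient Ricci solitons with nonnegative sectional curvature, arXiv:1303.2728.

\bibitem{CCZ} H.-D. Cao, B.-L. Chen and X.-P. Zhu, Recent developments on Hamilton's Ricci flow, Surveys in Differential Geometry 12 (2008).

\bibitem{CZ} H.-D. Cao and D. Zhou, On complete gradient shrinking Ricci solitons, J. Differential Geom. 85 (2010).

\bibitem{Ch} B.-L. Chen, Strong uniqueness of the Ricci flow, J. Differential Geom. 82 (2009).

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, Singularities of Ricci flow and diffeomorphisms, Publ. Math. IH\'ES (2025).

\bibitem{Da} K. Datchev, Quantitative limiting absorption principle in the semiclassical limit, Geom. Funct. Anal. 24 (2014).

\bibitem{DF} H. Donnelly and C. Fefferman, Nodal sets of eigenfunctions on Riemannian manifolds, Invent. Math. 93 (1988).

\bibitem{FL} H. Fang and Y. Li, On the rigidity of generalized cylinders, arXiv:2611.33641.

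\bibitem{FIK} M. Feldman, T. Ilmanen and D. Knopf, Rotationally symmetric shrinking and expanding gradient K\"ahler--Ricci solitons, J. Differential Geom. 65 (2003).

\bibitem{FG} M. Fern\'andez-L\'opez and E. Garc\'{\i}a-R\'{\i}o, Rigidity of shrinking Ricci solitons, Math. Z. 269 (2011).

\bibitem{H} R. Hamilton, The formation of singularities in the Ricci flow, Surveys in Differential Geometry 2 (1995).

\bibitem{HM} R. Haslhofer and R. M\"uller, A compactness theorem for complete Ricci shrinkers, Geom. Funct. Anal. 21 (2011).

\bibitem{K} B. Kotschwar, Ricci flow and the holonomy group, J. Reine Angew. Math. 690 (2014).

\bibitem{KW} B. Kotschwar and L. Wang, A uniqueness theorem for asymptotically cylindrical shrinking Ricci solitons, arXiv:1712.03185.

\bibitem{LW} Y. Li and B. Wang, Heat kernel on Ricci shrinkers, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1901.05691.

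\bibitem{MS} O. Munteanu and N. Sesum, On gradient Ricci solitons, J. Geom. Anal. 23 (2013).

\bibitem{MW} O. Munteanu and J. Wang, Positively curved shrinking Ricci solitons are compact, J. Differential Geom. 106 (2017); arXiv:1504.07898.

\bibitem{MWm} O. Munteanu and M.-T. Wang, The curvature of gradient Ricci solitons, Math. Res. Lett. 18 (2011).

\bibitem{PW1} P. Petersen and W. Wylie, Rigidity of gradient Ricci solitons, Pacific J. Math. 241 (2009); arXiv:0710.3174.

\bibitem{PW2} P. Petersen and W. Wylie, On the classification of gradient Ricci solitons, Geom. Topol. 14 (2010).

\bibitem{Sh} W.-X. Shi, Deforming the metric on complete Riemannian manifolds, J. Differential Geom. 30 (1989).

\bibitem{SX} Y. Shi and Y. Xu, A tensor compactness principle and applications to Ricci solitons, arXiv:2612.12679.

\bibitem{W} L. Wang, Uniqueness of self-similar shrinkers with asymptotically cylindrical ends, J. Reine Angew. Math. 715 (2016).

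\bibitem{XZ} T. Xu and Z. Zhang, Compactness and rigidity of complete K\"ahler Ricci shrinkers, arXiv:2608.10953.

\end{thebibliography}

\end{document}
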